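\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pd}{\partial}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mc}{\mathfrak c}
\newcommand{\md}{\mathfrak d}
\newcommand{\jk}{\langle k\rangle}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[A Borg-Levinson theorem without eigenvalues]{Determination of the Schr\"odinger-Robin operator by the boundary traces of its eigenfunctions alone}
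\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the operator $-\Delta+q$ with Robin coefficient $\al$ on a bounded $C^{1,1}$ domain of dimension $d\ge3$, where $q\in L^{d/2}$ and $\al\in L^{d-1}$. We prove that the boundary traces of the normalized eigenfunctions, finitely many of which may be missing, determine $\al$, and determine $q$ up to an additive constant. Nothing is assumed about the eigenvalues. Asymptotic knowledge of the traces is enough, and square summable errors are allowed when $d\ge4$. For square summable errors and any $d\ge3$, we obtain a Lipschitz stability estimate for $q$ without a priori bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om\subset\R^d$, $d\ge3$, be a bounded connected open set with $C^{1,1}$ boundary $\Ga$ and outward unit normal $\nu$. For
\begin{equation}\label{class}
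q\in L^{d/2}(\Om,\R),\qquad \al\in L^{d-1}(\Ga,\R),
\end{equation}
we consider the operator $-\Delta+q$ in $\Om$ with the boundary condition $\pd_\nu u+\al u=0$. Theorems of Borg-Levinson type recover the coefficients from two sequences: the eigenvalues, and the boundary traces of the eigenfunctions. We show that the second sequence determines the first one up to a common shift.

\subsection{Spectral data}

Put $V:=H^1(\Om)$ and let $V^*$ be its antidual. The form
\[
\ma(u,v):=\int_\Om(\nabla u\cdot\nabla\bar v+qu\bar v)\,dx+\int_\Ga\al u\bar v\,d\Ga,\qquad u,v\in V,
\]
is closed and bounded from below in $L^2(\Om)$, see \eqref{basic}. It defines an operator $A:V\to V^*$ with discrete spectrum $\la_1\le\la_2\le\dots$, the eigenvalues being repeated according to multiplicity. We choose an orthonormal basis $(\phi_n)$ of $L^2(\Om)$ with $A\phi_n=\la_n\phi_n$, and set $\psi_n:=\phi_n|_\Ga$.

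A tilde marks the same objects for a second pair $(\tilde q,\tilde\al)$ obeying \eqref{class}. The hypotheses below need only hold for one choice of the two bases. For an open set $\Ga_0\subset\Ga$ we put
\[
\delta_n(\Ga_0):=\|\psi_n-\tilde\psi_n\|_{L^2(\Ga_0)}\big(\|\psi_n\|_{L^2(\Ga_0)}+\|\tilde\psi_n\|_{L^2(\Ga_0)}\big),\qquad \delta_n:=\delta_n(\Ga).
\]

\subsection{Main results}

\begin{theorem}\label{thm1}
Assume that $\psi_n=\tilde\psi_n$ for all but finitely many $n$ or, more generally, that
\begin{equation}\label{H}
\sum_{n\le N}\delta_n=o\big(N^{1-2/d}\big),\qquad N\to\infty.
\end{equation}
Then $\tilde\al=\al$, and $\tilde q=q+\mc$ for some constant $\mc\in\R$.
\end{theorem}

Adding a constant to $q$ does not change the eigenfunctions, so the conclusion cannot be improved.

Choulli, Metidji and Soccorsi \cite[Theorems 1.1 and 1.3]{CMS2} proved that
\begin{equation}\label{old}
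\|q-\tilde q\|_{H^{-1}(\Om)}\le C\limsup_{n\to\infty}|\la_n-\tilde\la_n|^{b}
\end{equation}
with $b=2/(d+2)$. They assume that $\al=\tilde\al$, that the potentials are a priori bounded in $L^{\max(2,d/2)}(\Om)$, that $(\la_n-\tilde\la_n)$ is bounded and that all the traces agree. They allow finitely many exceptional traces under additional smoothness, curvature and sign conditions. In both situations, Theorem \ref{thm1} replaces \eqref{old} by an identity.

\begin{corollary}\label{cor1}
Under \eqref{H} we have
\[
\|q-\tilde q\|_{L^\infty(\Om)}=|\la_n-\tilde\la_n|\qquad\text{for every } n\in\N.
\]
In particular, $(q,\al)=(\tilde q,\tilde\al)$ as soon as $\la_n=\tilde\la_n$ for a single index $n$.
\end{corollary}

The usual asymptotic condition on the traces is
\begin{equation}\label{l2}
\sum_{n\ge1}\|\psi_n-\tilde\psi_n\|_{L^2(\Ga)}^2<\infty.
\end{equation}
It implies \eqref{H} when $d\ge4$. The next result covers $d=3$ as well.

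\begin{theorem}\label{thm2}
Assume \eqref{l2}. Then $\tilde\al=\al$, and the extension of $q-\tilde q$ by zero satisfies
\begin{equation}\label{lip}
\|q-\tilde q\|_{H^{-1/2}(\R^d)}\le C_\Om\,\md,\qquad
\md:=\limsup_{N\to\infty}\Big(\frac1N\sum_{n\le N}|\la_n-\tilde\la_n|^2\Big)^{1/2},
\end{equation}
where $C_\Om$ depends only on $\Om$.
\end{theorem}

Since $\md\le\limsup|\la_n-\tilde\la_n|$, this gives \eqref{old} with $b=1$, in a stronger norm and with no a priori bound. Constant shifts show that the exponent $1$ is optimal. Finally, the Robin coefficient is determined locally, under a weaker hypothesis.

\begin{theorem}\label{thm3}
Let $\Ga_0\subset\Ga$ be open. If $\sum_{n\le N}\delta_n(\Ga_0)=o(N^{1-1/d})$, and in particular if $\sum_n\|\psi_n-\tilde\psi_n\|^2_{L^2(\Ga_0)}<\infty$, then $\tilde\al=\al$ on $\Ga_0$.
\end{theorem}

\subsection{Remark on the conditions imposed on the traces}\label{sec-rem}

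Lemma \ref{lm-spec} below gives $\sum_{n\le N}\|\psi_n\|^2_{L^2(\Ga)}=O(N)$ and $\|\psi_n\|^2_{L^2(\Ga)}=o(n^{1/d})$. Hence, by the Cauchy-Schwarz inequality applied to a tail of the series, square summability of the trace differences on $\Ga_0$ implies $\sum_{n\le N}\delta_n(\Ga_0)=o(N^{1/2})$. The same two bounds show that each of the following conditions implies \eqref{H} (for the second one, sum over dyadic blocks):
\begin{itemize}
\item[(a)] the number of $n\le N$ with $\psi_n\ne\tilde\psi_n$ is $O(N^{1-3/d})$;
\item[(b)] $\|\psi_n-\tilde\psi_n\|_{L^2(\Ga)}=o(n^{-2/d})$;
\item[(c)] $d\ge4$ and \eqref{l2} holds.
\end{itemize}
Thus infinitely many traces may be missing when $d\ge4$. We do not know whether the rate in \eqref{H} is optimal, nor whether \eqref{l2} forces $\tilde q-q$ to be constant when $d=3$.

\subsection{Selected bibliography}

The multidimensional Borg-Levinson theorem is due to Nachman, Sylvester and Uhlmann \cite{NSU} and to Novikov \cite{No}. Isozaki \cite{Is} showed that finitely many eigenpairs can be discarded; see \cite{KK} for manifolds. For the Dirichlet problem, asymptotic data were treated by Choulli and Stefanov \cite{CS} and by Kavian, Kian and Soccorsi \cite{KKS}. Unbounded potentials were considered in \cite{Po,KS,CT}, among others.

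The Robin problem with an unbounded potential and a known $\al$ was studied in \cite{CMS1,CMS2}. The closest work to ours is the recent preprint of Metidji and Mokhtari \cite{MM}, which deals with the class \eqref{class}. Under \eqref{l2}, they identify $(q,\al)$ when $\la_n-\tilde\la_n\to0$. When this sequence is bounded, they prove \eqref{old} with $b=2/d$ under an a priori bound in $L^{\max(2,d/2)}(\Om)$, and with $b=1/2$ under a bound in $L^{3/2}(\Om)$ if $d=3$. They also identify $\al$ on $\Ga_0$ from locally square summable trace differences, provided that $\la_n-\tilde\la_n=o(\la_n^{1/2})$. For $\Ga_0=\Ga$, $q-\tilde q\in L^d(\Om)$ and $\al-\tilde\al\in L^\infty(\Ga)$, they do not need this proviso. Theorem \ref{thm3} removes it in general, and Theorem \ref{thm2} improves their H\"older estimates. All these works use the eigenvalues to recover the potential, and we are not aware of an earlier result of the type of Theorem \ref{thm1}.

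Several ingredients of the proofs are borrowed. The exponential solutions of Subsection \ref{sec-iso} come from \cite{Is}, and the splitting of the spectral series into a trace part and an eigenvalue part follows \cite{KKS,CMS2}. Averaging Isozaki's formula over frequencies, and detecting $\al$ with oscillating boundary layers, appear in \cite{MM}. The gap density of Subsection \ref{sec-density} is a weighted semiclassical measure, and relating such measures to boundary values by a Rellich identity is the method of G\'erard and Leichtnam \cite{GL}; see also \cite{Bu}. Mean values of eigenvalue differences were studied in \cite{RWY,FL}, and we estimate them by a variational formula as in \cite{RWY}. The main new step is Proposition \ref{pr-rig}.

\subsection{Outline}

Section \ref{sec-pre} compares the two operators near the boundary, and encodes the gaps $\tilde\la_n-\la_n$ in a function $E$ on $\Om\times\Sp$. In Section \ref{sec-proof} we show that $E(\cdot,\omega)$ and $\tilde q-q$ have the same integrals over lines of direction $\omega$, and we prove the theorems. Theorem \ref{thm1} also requires the fact that the even part of $E$ is constant, which is the subject of Section \ref{sec-rig}. The Appendix contains the a priori bounds on the traces and on the gaps.

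\section{Preliminaries}\label{sec-pre}

\subsection{Notation and basic estimates}

We set
\[
\varrho:=\tilde q-q,\qquad \beta:=\tilde\al-\al,\qquad \eps_n:=\tilde\la_n-\la_n,\qquad \hat\varrho(\xi):=\int_\Om e^{-ix\cdot\xi}\varrho\,dx.
\]
The scalar product and the norm of $L^2(\Om)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Those of $L^2(\Ga)$ carry the subscript $\Ga$. The trace map is $\gamma$, and $\gamma^*:L^2(\Ga)\to V^*$ is its adjoint.

Throughout, $h\in(0,1]$ is a parameter tending to $0$, $k\in\R^d$ is a frequency, and $\jk:=(1+|k|^2)^{1/2}$. The generic constants $C$ and $m$ may depend on $\Om$, on the coefficients and on fixed test functions, but not on $h$, $k$ or $n$. We put $\|u\|_h^2:=\|u\|^2+h^2\|\nabla u\|^2$ and denote the dual norm on $V^*$ by $\|\cdot\|_{h,*}$.

For fixed $W\in L^{d/2}(\Om)$ and $b\in L^{d-1}(\Ga)$ we have, uniformly in $u\in V$,
\begin{equation}\label{basic}
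\begin{gathered}
\|u\|_\Ga\le Ch^{-1/2}\|u\|_h,\qquad \int_\Om|Wu|\le o(h^{-1/2})\|u\|_h,\\
\int_\Om|W||u|^2+\int_\Ga|b||u|^2\le o(h^{-2})\|u\|_h^2.
\end{gathered}
\end{equation}
The first bound follows from $\|u\|_\Ga^2\le C\|u\|\|u\|_V$. For the others, split $W$ and $b$ into a bounded part and a part of small norm. Then use the embeddings of $V$ in $L^{2d/(d-2)}(\Om)$ and $L^{2(d-1)/(d-2)}(\Ga)$, the interpolated bound $\|u\|_{L^{2d/(d-1)}(\Om)}\le Ch^{-1/2}\|u\|_h$, and the inequality $2d/(d+1)\le d/2$.

After adding the same constant to $q$ and $\tilde q$, we may therefore assume that
\begin{equation}\label{coer}
C^{-1}\|u\|_V^2\le\ma(u,u)\le C\|u\|_V^2,
\end{equation}
and likewise for $\tilde\ma$. By \eqref{basic}, the min-max principle and Weyl's law for the Neumann Laplacian,
\begin{equation}\label{weyl}
\la_n\sim\tilde\la_n\sim c_\Om n^{2/d},
\end{equation}
where $c_\Om>0$ depends only on $\Om$. Put $\mu_n:=h^2\la_n$, $\tilde\mu_n:=h^2\tilde\la_n$ and $R(z):=(h^2A-z)^{-1}$. By \eqref{coer}, $\|u\|_h^2$ is comparable to $\sum(1+\mu_n)|(u,\phi_n)|^2$. Hence, for $\ell\in V^*$,
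\begin{equation}\label{dual}
\|\ell\|_{h,*}^2\asymp\sum_n\frac{|\langle\ell,\phi_n\rangle|^2}{1+\mu_n},\qquad
\|R(z)\ell\|_h\le C\sup_{\mu>0}\frac{1+\mu}{|\mu-z|}\,\|\ell\|_{h,*}.
\end{equation}

The next lemma, proved in the Appendix, makes no assumption on the spectral data.

\begin{lemma}\label{lm-spec}
The following bounds hold, and so does {\rm(i)} for $\tilde\psi_n$.
\begin{itemize}
\item[(i)] $\sum_{n\le N}\|\psi_n\|_\Ga^2\le CN$ and $\|\psi_n\|_\Ga^2=o(n^{1/d})$.
\item[(ii)] $\sum_{n\le N}|\eps_n|\le CN$ and $|\eps_n|\le Cn^{1/d}$.
\item[(iii)] If $\beta=0$, then $\sum_{n\le N}|\eps_n|^{3/2}\le CN$.
\end{itemize}
\end{lemma}

A primed sum runs over $n\le Ch^{-d}$, for some fixed $C$. By \eqref{weyl}, this covers any range in which $\mu_n$ or $\tilde\mu_n$ is bounded. In such a range, Lemma \ref{lm-spec} gives
\begin{equation}\label{s1}
\|\psi_n\|_\Ga^2=o(h^{-1}),\qquad|\eps_n|\le Ch^{-1},\qquad h^d\psum|\eps_n|\le C,
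\end{equation}
uniformly in $n$. If $\beta=0$, it also gives, for all $K\ge1$,
\begin{equation}\label{s2}
h^d\psum\eps_n^2\le Ch^{-1/2},\qquad h^d\psum|\eps_n|\mathbf 1_{\{|\eps_n|>K\}}\le CK^{-1/2}.
\end{equation}

\subsection{Plane waves}

Let $e_k(x):=e^{ik\cdot x/h}$. On $\Ga$ we write $k_\nu:=k\cdot\nu$ and $k_T:=k-k_\nu\nu$. An \emph{amplitude} on $\Om$ or $\Ga$ is a function $b(x,k)$, measurable in $x$ and smooth in $k$, each of whose $k$-derivatives (including $b$) is bounded by some $C\jk^m$ uniformly in $x$.

\begin{lemma}\label{lm-bes}
Let $a(k)$ be rapidly decreasing and let $b$ be an amplitude. Then
\begin{gather*}
\int|a||(be_k,\varphi)|^2dk\le Ch^d\|\varphi\|^2,\\
\int|a|\big(|(be_k,\psi)_\Ga|^2+|(h\al be_k,\psi)_\Ga|^2\big)dk\le Ch^{d-1}\|\psi\|_\Ga^2.
\end{gather*}
The constants are uniform over families of amplitudes obeying uniform bounds.
\end{lemma}

\begin{proof}
Bound $|a|$ by $C\jk^{-m}$ with $m$ large and expand the square. By integration by parts, the resulting kernel satisfies
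\[
\Big|\int\jk^{-m}b(x,k)\overline{b(x',k)}e^{ik\cdot(x-x')/h}dk\Big|\le C(1+|x-x'|/h)^{-d-1}.
\]
Schur's test gives the two bounds not involving $\al$. Thus $\psi\mapsto(\psi,be_k)_\Ga$ maps $L^2(\Ga)$ to $L^2(|a|dk)$ with norm $O(h^{(d-1)/2})$. It maps $L^1(\Ga)$ to the same space with norm $O(1)$. By interpolation, its norm on $L^p(\Ga)$, where $\frac1p=\frac12+\frac1{d-1}$, is $O(h^{(d-3)/2})$. Apply this to $h\al\psi$.
\end{proof}

\begin{lemma}\label{lm-green}
For a Lipschitz function $\chi$ on $\overline\Om$ we have
\begin{equation}\label{green}
(h^2A-|k|^2)(\chi e_k)=ih\gamma^*(k_\nu\chi e_k)-2ih(k\cdot\nabla\chi)e_k+h(r_\chi+r'_\chi),
\end{equation}
where $r_\chi:=hq\chi e_k+h\gamma^*(\al\chi e_k)$ and
\[
\langle r'_\chi,\varphi\rangle:=(e_k\nabla\chi,h\nabla\varphi)+i((k\cdot\nabla\chi)e_k,\varphi).
\]
Moreover, $\|r_\chi\|_{h,*}\le Ch^{1/2}$ and $\|r'_\chi\|_{h,*}\le\jk\,o(1)$. In particular,
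\begin{equation}\label{quasi}
\|(h^2A-|k|^2)(\chi e_k)\|_{h,*}\le C\jk h,\qquad\chi\in C_0^\infty(\Om).
\end{equation}
\end{lemma}

\begin{proof}
To get \eqref{green}, integrate by parts the term $(ik\chi e_k,h\nabla\varphi)$ of $h^2\ma(\chi e_k,\varphi)$. The bound on $r_\chi$ follows from \eqref{basic}, since $\al\in L^2(\Ga)$. If $\nabla\chi$ is replaced in $r'_\chi$ by a field $Y\in C_0^\infty(\Om)^d$, the functional becomes $-he_k\operatorname{div}Y$. Hence $\|r'_\chi\|_{h,*}\le C\jk\|\nabla\chi-Y\|+h\|\operatorname{div}Y\|$, and we conclude by density.
\end{proof}

\subsection{Boundary layer solutions}

Let $t=t(x)$ be the distance from $x$ to $\Ga$. Since $\Ga$ is $C^{1,1}$, there is $t_0>0$ such that each $x\in\Om$ with $t<t_0$ has a unique nearest point $y=y(x)\in\Ga$. The map $y$ is Lipschitz, $x=y-t\nu(y)$, and $\nabla t=-\nu(y)$; see \cite[Section 4]{Fe}. We evaluate $\nu$, $k_\nu$ and $k_T$ at $y$. Differentiating $k\cdot y=k\cdot x+tk_\nu$ gives
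\begin{equation}\label{phase}
\nabla(k\cdot y)=k_T+O(t|k|).
\end{equation}
Fix a real $\zeta\in C_0^\infty([0,t_0))$ equal to $1$ near $0$. For a profile $p$ on $\Ga\times[0,\infty)$, set
\[
Jp(x):=\zeta(t)e^{ik\cdot y/h}p(y,t/h),\qquad
[p]:=\sup_{s\ge0}\,(1+s)^2\sum_{j=0}^2\|\pd_s^jp(\cdot,s)\|_{\Lip(\Ga)},
\]
where the Lipschitz norm includes the supremum norm.

\begin{lemma}\label{lm-layer}
If $[p]<\infty$, then
\[
h^2AJp=J\big((|k_T|^2-\pd_s^2)p\big)-h\gamma^*\big(e_k\pd_sp(\cdot,0)\big)+\mathcal Rp,
\]
where $\mathcal R$ is linear and $\|\mathcal Rp\|_{h,*}\le C\jk^2[p]h^{3/2}$.
\end{lemma}

\begin{proof}
Put $P:=(ik_T-\nu\pd_s)p$. By \eqref{phase}, the identities
\[
h\nabla Jp=JP,\qquad h\operatorname{div}JP=J\big((\pd_s^2-|k_T|^2)p\big)
\]
hold up to errors bounded pointwise by $C\jk^2[p]h(1+t/h)^{-1}$. The $L^2(\Om)$ norm of these errors is at most $C\jk^2[p]h^{3/2}$. Now integrate by parts in $(JP,h\nabla\varphi)$, using $JP\cdot\nu=-e_k\pd_sp(\cdot,0)$ on $\Ga$. The terms $h^2qJp$ and $h^2\gamma^*(\al Jp)$ obey the required bound by \eqref{basic}.
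\end{proof}

For $f,g\in L^2(\Ga)$ and $z\notin\R$, we introduce
\begin{equation}\label{S}
\begin{split}
S_h(z;f,g)&:=\big(\gamma(\tilde R(z)-R(z))\gamma^*f,g\big)_\Ga\\
&=\sum_n\Big(\frac{(f,\tilde\psi_n)_\Ga(\tilde\psi_n,g)_\Ga}{\tilde\mu_n-z}-\frac{(f,\psi_n)_\Ga(\psi_n,g)_\Ga}{\mu_n-z}\Big).
\end{split}
\end{equation}
Both series converge absolutely, because \eqref{basic} and \eqref{dual} give
\begin{equation}\label{trsum}
h\sum_n(1+\mu_n)^{-1}|(f,\psi_n)_\Ga|^2\le C\|f\|_\Ga^2.
\end{equation}

\begin{lemma}\label{lm-S}
Let $z\notin\R$ range over a bounded set, and let $\kappa:=(|k_T|^2-z)^{1/2}$ with $\re\kappa>0$. Let $f=be_k+hb'$ and $g=ce_k+hc'$, where $b,c$ lie in the unit ball of $\Lip(\Ga)$ and $b',c'$ in that of $L^2(\Ga)$. Then
\[
\Big|S_h(z;f,g)+\int_\Ga\frac{\beta b\bar c}{\kappa^2}\,d\Ga+\int_\Om\varrho\,\zeta^2(b\bar c)(y)\frac{e^{-2\kappa t/h}}{\kappa^2}\,dx\Big|\le\Big(\frac{\jk}{|\im z|}\Big)^m\varpi(h),
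\]
where $\varpi(h)=O(h)$ in general, and $\varpi(h)=o(h)$ if $\beta=0$.
\end{lemma}

\begin{proof}
By the resolvent identity, $S_h(z;f,g)=-(\tilde\ma-\ma)(u,\tilde u)$, where $u:=hR(z)\gamma^*f$ and $\tilde u:=h\tilde R(\bar z)\gamma^*g$. Let $M$ denote any quantity of the form $C(\jk/|\im z|)^m$. Since $\re\kappa\ge C^{-1}|\im z|/\jk$, the profile $p:=\kappa^{-1}e^{-\kappa s}$ satisfies $[p]\le M$. It solves $(|k_T|^2-z-\pd_s^2)p=0$ with $\pd_sp(\cdot,0)=-1$. Lemma \ref{lm-layer} and \eqref{dual} therefore give
\[
u=J(bp)+r,\qquad\tilde u=J(c\bar p)+\tilde r,\qquad\|r\|_h+\|\tilde r\|_h\le Mh^{3/2}.
\]
The leading terms are bounded by $M$ pointwise and produce the two integrals. By \eqref{basic}, the terms containing one remainder are $M\,o(h)$ in $\Om$ and $M\|\beta\|_\Ga O(h)$ on $\Ga$. Those containing two remainders are $M\,o(h)$.
\end{proof}

\subsection{A representation formula}

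Let $B(y,k,\mu)$ and $c(y,k)$ be smooth functions of $(k,\mu)\in\R^d\times\R$ and of $k$, respectively, with values in $\Lip(\Ga)$. We assume that all their derivatives grow at most polynomially in $k$, locally uniformly in $\mu$, and that $B=0$ when $\mu$ exceeds a fixed number. For $a\in\mathcal S(\R^d)$, put
\begin{gather*}
D_h:=\int a(k)\sum_n\Big(\big(B(\cdot,k,\tilde\mu_n)-B(\cdot,k,\mu_n)\big)e_k,\psi_n\Big)_\Ga(\psi_n,ce_k)_\Ga\,dk,\\
\mathcal TB(y,k,s):=B(y,k,|k_T|^2)-\frac2\pi\int_0^\infty B(y,k,|k_T|^2+\tau^2)\frac{\sin2\tau s}{\tau}\,d\tau.
\end{gather*}

\begin{proposition}\label{pr-rep}
We have $|\mathcal TB|\le C\jk^m$, and $\mathcal TB\to0$ pointwise as $s\to\infty$. If $B$ and $c$ vanish for $y\notin\Ga_0$, then
\begin{align*}
D_h={}&-\int a(k)\Big(\int_\Ga\beta\bar c\,B(y,k,|k_T|^2)\,d\Ga+\int_\Om\varrho\,\zeta^2\bar c\,\mathcal TB(y,k,t/h)\,dx\Big)dk\\
&+O\Big(\varpi(h)+h^{d-1}\psum\delta_n(\Ga_0)\Big).
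\end{align*}
\end{proposition}

\begin{proof}
Only the values of $B$ for $\mu\ge0$ matter, so we may assume that $B=0$ for $\mu\le-1$. We use the Helffer-Sj\"ostrand formula, see \cite[Section 2.2]{D2}. Let $m$ be the integer of Lemma \ref{lm-S}, let $\theta\in C_0^\infty(\R)$ equal $1$ near $0$, and put
\[
B^\sharp(y,k,\mu+i\eta):=\theta(\eta)\sum_{j\le m}\pd_\mu^jB(y,k,\mu)\frac{(i\eta)^j}{j!}.
\]
Then $b_z:=\pi^{-1}\pd_{\bar z}B^\sharp(\cdot,k,z)$ has compact support in $z$, it satisfies $\|b_z\|_{\Lip(\Ga)}\le C\jk^{m'}|\im z|^m$ for some $m'$, and
\[
B(\cdot,k,\mu)=\int_{\mathbb C}\frac{b_z}{\mu-z}\,d^2z,\qquad\mu\in\R.
\]
Together with the classical integral
\[
\frac{e^{-2\kappa s}}{\kappa^2}=\frac1{\kappa^2}-\frac2\pi\int_0^\infty\frac{\sin2\tau s}{\tau(\tau^2+\kappa^2)}\,d\tau,\qquad\re\kappa>0,
\]
this yields $\mathcal TB=\int b_z\kappa^{-2}e^{-2\kappa s}d^2z$. The first assertion follows.

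Now integrate $a(k)S_h(z;b_ze_k,ce_k)$ in $z$ and $k$. By Lemma \ref{lm-S}, the result is the announced main term plus $O(\varpi(h))$. By \eqref{S}, it also equals
\[
\int a\sum_n\Big((B(\cdot,k,\tilde\mu_n)e_k,\tilde\psi_n)_\Ga(\tilde\psi_n,ce_k)_\Ga-(B(\cdot,k,\mu_n)e_k,\psi_n)_\Ga(\psi_n,ce_k)_\Ga\Big)dk.
\]
Replace $\tilde\psi_n$ by $\psi_n$, one factor at a time. By Lemma \ref{lm-bes} and the Cauchy-Schwarz inequality, this changes the $n$-th term by $O(h^{d-1}\delta_n(\Ga_0))$, and it leaves $D_h$.
\end{proof}

\subsection{The gap density}\label{sec-density}

Given a sequence $T_j\to\infty$ and a bounded function $\varphi(h)$, we write
\[
\Lim\varphi:=\lim_{j\to\infty}\frac1{\log T_j}\int_{1/T_j}^1\varphi(h)\frac{dh}h
\]
when the limit exists. It depends only on the behavior of $\varphi$ as $h\to0$, and it is invariant under dilations of $h$.

\begin{proposition}\label{pr-E}
Assume that $\beta=0$. There exist a sequence $T_j\to\infty$ and a real function $E(x,k)$, positively homogeneous of degree $0$ in $k$ and integrable on $\Om\times\Sp$, such that
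\begin{equation}\label{E}
\Lim\int a(k)\sum_n\eps_nF(\mu_n)(ue_k,\phi_n)(\phi_n,ve_k)\,dk=\iint E\,a(k)F(|k|^2)\,u\bar v\,dx\,dk
\end{equation}
for all $a\in\mathcal S(\R^d)$, $F\in C_0^\infty(\R)$ and all $h$-independent amplitudes $u,v$ on $\Om$. Moreover, $\|E\|_{L^2(\Om\times\Sp)}\le C_\Om\md$.
\end{proposition}

\begin{proof}
For $K\in\N$, define $P=P_\pm^K$ by $P\phi_n=\min(\eps_n^\pm,K)\phi_n$, where $\eps_n^\pm:=\max(\pm\eps_n,0)$. On $\mathcal H:=L^2(\Om\times\R^d)$, put $(\mathcal P_hu)(\cdot,k):=e_{-k}P(e_ku(\cdot,k))$. Then $0\le\mathcal P_h\le K$. By a diagonal argument, we can choose $(T_j)$ so that $\mathcal P:=\Lim\mathcal P_h$ exists in the weak operator topology for all $K$ and both signs.

The operator $\mathcal P$ commutes with bounded functions of $k$. Conjugating $\mathcal P_h$ by $e^{ix\cdot\xi}$ is the same as conjugating it by the translation $k\mapsto k+h\xi$, which tends strongly to the identity. So $\mathcal P$ also commutes with all the $e^{ix\cdot\xi}$, and hence with $L^\infty(\Om\times\R^d)$. It is therefore the multiplication by a function $E_\pm^K\ge0$, which is nondecreasing in $K$. Conjugating $\mathcal P_h$ by a dilation of $k$ amounts to dilating $h$. Thus $E_\pm^K$ is homogeneous of degree $0$.

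Next, $e_{-k}F(h^2A)e_k\to F(|k|^2)$ strongly in $L^2(\Om)$ for each $k$. On $C_0^\infty(\Om)$ this follows from \eqref{quasi} and \eqref{dual}, and it extends by density. Hence \eqref{E} holds with $\min(\eps_n^\pm,K)$ and $E^K_\pm$ in place of $\eps_n$ and $E$. By Lemma \ref{lm-bes} and \eqref{s1}, the left-hand side is then bounded independently of $K$. Taking $u=v=1$ and $a,F\ge0$, we see that $E_\pm^K$ increases to a function $E_\pm\in L^1(\Om\times\Sp)$. By Lemma \ref{lm-bes} and \eqref{s2}, the truncation of the gaps causes an error $O(K^{-1/2})$, uniformly in $h$. This proves \eqref{E} with $E:=E_+-E_-$.

Finally, take $v=1$ and $u\in C_0^\infty(\Om\times\{|k|<1\})$. Choose $a$ and $F$ with values in $[0,1]$, such that $a=1$ on the unit ball, $F=1$ on $[0,1]$ and $F=0$ on $[2,\infty)$. Since $\int|(\phi_n,e_k)|^2dk=(2\pi h)^d$, the Cauchy-Schwarz inequality and \eqref{weyl} give
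\[
\Big|\iint Eu\,dx\,dk\Big|\le\|u\|_{\mathcal H}\limsup_{h\to0}\Big((2\pi h)^d\sum_{\mu_n\le2}\eps_n^2\Big)^{1/2}\le C_\Om\md\,\|u\|_{\mathcal H}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, and Corollary \ref{cor1}}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm3}}

Let $\chi$ and $c$ be real Lipschitz functions with compact support in $\Ga_0$, such that $c=1$ on the support of $\chi$. Let $F\in C_0^\infty(\R)$ be nonnegative, with $F(0)>0$. We apply Proposition \ref{pr-rep} with $B=\chi(y)F(\mu)$ and $a=e^{-|k|^2}$. By Lemma \ref{lm-bes} and \eqref{s1},
\[
|D_h|\le Ch^{d+1}\psum|\eps_n|\|\psi_n\|_\Ga^2=o(1).
\]
The error term in Proposition \ref{pr-rep} tends to $0$ by hypothesis. The integral containing $\varrho$ tends to $0$ by dominated convergence. Since $\int aF(|k_T|^2)dk$ is a positive number independent of $y$, we are left with $\int_\Ga\beta\chi\,d\Ga=0$. Hence $\beta=0$ on $\Ga_0$. The square summable case is covered by Subsection \ref{sec-rem}.\qed

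\subsection{An Isozaki type formula}\label{sec-iso}

By Theorem \ref{thm3}, each of the conditions \eqref{H} and \eqref{l2} implies $\beta=0$. So $E$ is defined under either of them.

\begin{proposition}\label{pr-iso}
Assume \eqref{H} or \eqref{l2}. Then, for almost every $\omega\in\Sp$,
\begin{equation}\label{iso}
\hat\varrho(\xi)=\int_\Om E(x,\omega)e^{-ix\cdot\xi}dx\qquad\text{for all }\xi\in\omega^\perp.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi\in\R^d$ and $a\in C_0^\infty(\R^d\setminus\{0\})$. Below, $k$ lies in the support of $a$, and $\xi_k$ is the orthogonal projection of $\xi$ on $k^\perp$. A bound \emph{in mean} is a bound in $L^1(|a|dk)$.

\smallskip\noindent\emph{Step 1: exponential solutions.} Put $z_0:=(1+ih)^2|k|^2$ and
\[
v:=e^{-k\cdot x}e_k,\quad v':=e^{(k+i\xi_k)\cdot x}e_k,\quad f:=h(\pd_\nu+\al)v,\quad g:=h(\pd_\nu+\al)v'.
\]
Then $v\overline{v'}=e^{-ix\cdot\xi_k}$, $-h^2\Delta v=z_0v$ and $-h^2\Delta v'=(\bar z_0+h^2|\xi_k|^2)v'$. Green's formula gives
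\begin{align*}
u&:=hR(z_0)\gamma^*f=v-h^2R(z_0)(qv),\\
u'&:=hR(\bar z_0)\gamma^*g=v'-h^2R(\bar z_0)\big((q+|\xi_k|^2)v'\big).
\end{align*}
We have $|\mu-z_0|\ge C^{-1}h(1+\mu)$ for $\mu\ge0$. In view of \eqref{basic}, \eqref{dual} and Lemma \ref{lm-spec}(ii), this implies
\begin{equation}\label{uv}
\|u-v\|_h+\|u'-v'\|_h=o(h^{1/2}),\qquad|\tilde\mu_n-z_0|\asymp|\mu_n-z_0|.
\end{equation}
Using \eqref{basic} again, we find
\[
(\gamma R(z_0)\gamma^*f,g)_\Ga=h^{-1}(v,g)_\Ga-\int_\Om qv\overline{u'}=h^{-1}(v,g)_\Ga-\int_\Om qv\overline{v'}+o(1).
\]
Since $\tilde\al=\al$, the same holds for $\tilde q$ with the same $f$ and $g$. Hence $S_h(z_0;f,g)=-\hat\varrho(\xi_k)+o(1)$.

To gain decay in the spectral series, put $z_j:=-ij$ for $1\le j\le d$, and
\[
\Lambda(\mu):=\frac1{\mu-z_0}\prod_{j=1}^d\frac{z_0-z_j}{\mu-z_j}=\sum_{j=0}^d\frac{c_j}{\mu-z_j}.
\]
Here $c_0=1$ and all the $c_j$ are bounded. For $j\ge1$, Lemma \ref{lm-S} and dominated convergence give $S_h(z_j;f,g)=o(1)$. Write $f_n:=(f,\psi_n)_\Ga$ and $\tilde f_n:=(f,\tilde\psi_n)_\Ga$, and similarly for $g$. Expanding $\sum_jc_jS_h(z_j;f,g)$ by \eqref{S}, we obtain
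\begin{equation}\label{split}
\hat\varrho(\xi_k)=\Sigma_2-\Sigma_1+o(1),
\end{equation}
where
\[
\Sigma_1:=\sum_n\Lambda(\tilde\mu_n)\big(\tilde f_n\overline{\tilde g_n}-f_n\overline{g_n}\big),\qquad
\Sigma_2:=\sum_{j=0}^dc_j\sum_n\frac{h^2\eps_nf_n\overline{g_n}}{(\tilde\mu_n-z_j)(\mu_n-z_j)}.
\]
Both $f$ and $g$ have the form $(b_1+h\al b_2)e_k$ with uniformly bounded amplitudes, so Lemma \ref{lm-bes} applies to them.

\smallskip\noindent\emph{Step 2: $\Sigma_1\to0$ in mean.} Since $|\Lambda(\mu)|\le Ch^{-1}(1+\mu)^{-d}$, the $n$-th term of $\Sigma_1$ is at most $Ch^{d-2}(1+h^dn)^{-2}\delta_n$ in mean. Under \eqref{H}, the sum of these bounds is at most
\[
Ch^{d-2}\sum_{l\ge0}4^{-l}\sum_{n\le2^lh^{-d}}\delta_n=o(1).
\]
Suppose instead that \eqref{l2} holds, and fix $n_0$. The terms with $n\le n_0$ tend to $0$ in mean, by the same bound. Since $(u,\phi_n)=hf_n/(\mu_n-z_0)$, it follows from \eqref{uv} and its analogue for $\tilde q$ that
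\[
\sum_n|\Lambda(\tilde\mu_n)|^2(|f_n|^2+|\tilde g_n|^2)\le Ch^{-2}.
\]
Write $\tilde f_n\overline{\tilde g_n}-f_n\overline{g_n}=(\tilde f_n-f_n)\overline{\tilde g_n}+f_n\overline{(\tilde g_n-g_n)}$. By Lemma \ref{lm-bes}, the terms with $n>n_0$ contribute at most
\[
Ch^{(d-3)/2}\Big(\sum_{n>n_0}\|\psi_n-\tilde\psi_n\|_\Ga^2\Big)^{1/2}
\]
in mean. This is arbitrarily small for large $n_0$, uniformly in $h$.

\smallskip\noindent\emph{Step 3: analysis of $\Sigma_2$.} Let $M$ be large and let $F\in C_0^\infty(\R,[0,1])$ equal $1$ on $[0,M]$. When $\mu_n\ge M$, the $n$-th terms of $\Sigma_2$ are bounded by $Ch\mu_n^{-3/2}|f_ng_n|$, by Lemma \ref{lm-spec}(ii). In view of \eqref{trsum}, inserting the factor $F(\mu_n)$ in $\Sigma_2$ changes it by at most $CM^{-1/2}$, with $C$ independent of $M$.

After this insertion, the sums with $j\ge1$ are at most $Ch^{d+1}\psum|\eps_n|\|\psi_n\|^2_\Ga=o(1)$ in mean. The sum with $j=0$ equals
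\[
\sum_n\eps_nF(\mu_n)\frac{\mu_n-z_0}{\tilde\mu_n-z_0}(u,\phi_n)(\phi_n,u').
\]
We replace $u$ and $u'$ by $v$ and $v'$, using \eqref{uv}. By Lemma \ref{lm-bes} and \eqref{s2}, the terms containing one difference are $o(h^{1/2})(h^d\psum\eps_n^2)^{1/2}=o(1)$ in mean. By \eqref{s1}, the term containing both differences is $h^{-1}o(h)=o(1)$. Next, the quotient differs from $1$ by at most $Ch|\eps_n|$. Replacing it by $1$ costs $Ch^{d+1}\psum\eps_n^2=o(1)$ in mean.

We now integrate \eqref{split} against $a$, apply \eqref{E}, and let $M\to\infty$. This gives
\[
\int a(k)\int_\Om\big(\varrho(x)-E(x,k)\big)e^{-ix\cdot\xi_k}dx\,dk=0.
\]
Since $a$ is arbitrary, for almost every $k$ the inner integral vanishes for all $\xi\in\mathbb Q^d$. By continuity it then vanishes for all $\xi$, which is \eqref{iso}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We already know that $\beta=0$, and we may assume that $\md<\infty$. We use the standard $L^2$ argument for the X-ray transform, see \cite[Chapter II]{Na}. The right-hand side of \eqref{iso} is the Fourier transform, on $\omega^\perp$, of the integral of $E(\cdot,\omega)$ along the lines of direction $\omega$. By Plancherel's theorem and the Cauchy-Schwarz inequality,
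\[
\int_{\omega^\perp}|\hat\varrho(\xi)|^2d\xi\le(2\pi)^{d-1}\operatorname{diam}(\Om)\,\|E(\cdot,\omega)\|^2.
\]
The integral of the left-hand side over $\omega\in\Sp$ equals $|\mathbb S^{d-2}|\int_{\R^d}|\xi|^{-1}|\hat\varrho(\xi)|^2d\xi$. Thus \eqref{lip} follows from the last assertion of Proposition \ref{pr-E}.\qed

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

Again $\beta=0$ by Theorem \ref{thm3}. By Proposition \ref{pr-rig} below, there is $\mc\in\R$ such that $E(x,\omega)+E(x,-\omega)=2\mc$ almost everywhere. Add the identities \eqref{iso} for $\omega$ and $-\omega$. We find that the Fourier transform of $(\varrho-\mc)\mathbf 1_\Om$ vanishes on $\omega^\perp$ for almost every $\omega$. This transform is continuous and the union of these hyperplanes is dense, so $\varrho=\mc$. Consequently $\tilde A=A+\mc$, and $\tilde\la_n=\la_n+\mc$ for all $n$, which proves the corollary.\qed

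\section{A rigidity property of the gap density}\label{sec-rig}

\subsection{Setting and statement of the result}

In this section we assume \eqref{H}. Then $\beta=0$, and the error term in Proposition \ref{pr-rep}, with $\Ga_0=\Ga$, is $o(h)$.

\begin{proposition}\label{pr-rig}
The function $E_0(x,k):=\frac12(E(x,k)+E(x,-k))$ is almost everywhere equal to a constant.
\end{proposition}

The proof rests on one feature of Proposition \ref{pr-rep}: the tangential frequency enters the operator $\mathcal T$ only through a shift of the energy by $|k_T|^2$. We use this to find test functions for which the term containing $\varrho$ vanishes exactly. No boundary value of $\varrho$ is needed.

\subsection{Proof of Proposition \ref{pr-rig}}

Let $F\in C_0^\infty(\R)$ and $a\in\mathcal S(\R^d)$ be real, with the Fourier transform of $a$ supported in a ball $B(0,R_0)$. For real Lipschitz functions $\chi,\chi_1,\chi_2$ on $\overline\Om$, put
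\begin{align*}
I_h(\chi,a,F)&:=\int a(k)\sum_n\eps_nF(\mu_n)\big((k\cdot\nabla\chi)e_k,\phi_n\big)(\phi_n,e_k)\,dk,\\
Q_h(\chi_1,\chi_2)&:=\int a(k)\sum_n\eps_nF(\mu_n)(\chi_1e_k,\phi_n)(\psi_n,k_\nu\chi_2e_k)_\Ga\,dk.
\end{align*}

\subsubsection{A Rellich identity}

We first show that
\begin{equation}\label{rellich}
2I_h(\chi,a,F)=Q_h(\chi,1)+\overline{Q_h(1,\chi)}+o(1).
\end{equation}
Compute $(\mu_n-|k|^2)(\chi e_k,\phi_n)(\phi_n,e_k)$ in two ways, by applying \eqref{green} to $\chi$ and to the constant function $1$. Comparing the results gives
\begin{align*}
2\big((k\cdot\nabla\chi)e_k,\phi_n\big)(\phi_n,e_k)
={}&(k_\nu\chi e_k,\psi_n)_\Ga(\phi_n,e_k)+(\chi e_k,\phi_n)(\psi_n,k_\nu e_k)_\Ga\\
&-i\langle r_\chi+r'_\chi,\phi_n\rangle(\phi_n,e_k)+i(\chi e_k,\phi_n)\overline{\langle r_1,\phi_n\rangle}.
\end{align*}
Multiply by $a(k)\eps_nF(\mu_n)$, sum over $n$ and integrate in $k$. By \eqref{dual}, \eqref{s2} and Lemmas \ref{lm-bes} and \ref{lm-green}, the terms containing $r_\chi$ and $r_1$ contribute at most $Ch^{1/2}(h^d\psum\eps_n^2)^{1/2}\le Ch^{1/4}$.

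For the term containing $r'_\chi$, fix $K\ge1$. The indices with $|\eps_n|\le K$ contribute $K\,o(1)$, by \eqref{dual} and Lemma \ref{lm-green}. For the other indices, Lemma \ref{lm-bes} applied to $\phi_n$ and $h\nabla\phi_n$ gives $\int|a||\langle r'_\chi,\phi_n\rangle(\phi_n,e_k)|dk\le Ch^d$. By \eqref{s2}, they contribute $O(K^{-1/2})$. Letting $h\to0$ and then $K\to\infty$ proves \eqref{rellich}.

\subsubsection{Reduction to the boundary traces}

The kernel $\int k\,a(k)e^{ik\cdot(x-x')/h}dk$ vanishes when $|x-x'|\ge R_0h$. Choose $\theta\in C_0^\infty([0,\infty))$ equal to $1$ on $[0,R_0]$. Then $Q_h$ is unchanged if $(\chi_1e_k,\phi_n)$ is replaced by $(\theta(t/h)\chi_1e_k,\phi_n)$.

To express this quantity through $\psi_n$, we solve
\begin{equation}\label{ode}
(\eta-\pd_s^2)w=\theta(s)e^{-i\sigma s},\qquad s\ge0,\quad(\sigma,\eta)\in\R^2.
\end{equation}
For $\eta\le2$ and for $\eta\ge1$, respectively, solutions are given by
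\[
-\int_s^\infty\frac{\sinh(\sqrt\eta\,(s'-s))}{\sqrt\eta}\theta(s')e^{-i\sigma s'}ds',\qquad
\int_0^\infty\frac{e^{-\sqrt\eta\,|s-s'|}}{2\sqrt\eta}\theta(s')e^{-i\sigma s'}ds'.
\]
We glue them with a smooth partition of unity in $\eta$. This gives a smooth solution $w(\sigma,\eta,s)$ of \eqref{ode}, each derivative of which is bounded by some $C(1+|\sigma|+|\eta|)^me^{-s/2}$. Put $G(\sigma,\eta):=\pd_sw(\sigma,\eta,0)$. This function depends on $a$ only through $R_0$, and it does not depend on $F$.

Apply Lemma \ref{lm-layer} to the profile $p_\mu(y,s):=\chi_1(y)w(k_\nu,|k_T|^2-\mu,s)$. Since $k\cdot x=k\cdot y-tk_\nu$, we get, for small $h$,
\[
(h^2A-\mu)Jp_\mu=\theta(t/h)\chi_1(y)e_k-h\gamma^*\big(\chi_1G(k_\nu,|k_T|^2-\mu)e_k\big)+\mathcal Rp_\mu.
\]
The left-hand side annihilates $\phi_n$ when $\mu=\mu_n$. Hence
\begin{equation}\label{red}
(\theta(t/h)\chi_1e_k,\phi_n)=h\big(\chi_1G(k_\nu,|k_T|^2-\mu_n)e_k,\psi_n\big)_\Ga+\ell_n,
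\end{equation}
where $\ell_n:=\big(\theta(t/h)(\chi_1-\chi_1(y))e_k,\phi_n\big)-\langle\mathcal Rp_{\mu_n},\phi_n\rangle$. We claim that
\begin{equation}\label{elln}
\psum|\ell_n|^2\le C\jk^mh^3.
\end{equation}
For the first part of $\ell_n$, this follows from $\|\theta(t/h)(\chi_1-\chi_1(y))\|\le Ch^{3/2}$. For the second part, let $[0,M]$ contain the $\mu_n$ under consideration. By the one-dimensional Sobolev inequality,
\[
|\langle\mathcal Rp_{\mu_n},\phi_n\rangle|^2\le C\int_0^M\big(|\langle\mathcal Rp_\mu,\phi_n\rangle|^2+|\langle\mathcal R\pd_\mu p_\mu,\phi_n\rangle|^2\big)d\mu.
\]
Summing over $n$, and using \eqref{dual} and Lemma \ref{lm-layer}, we obtain \eqref{elln}.

By \eqref{s1} and \eqref{s2},
\begin{equation}\label{s3}
h^{d-1}\psum\eps_n^2\|\psi_n\|_\Ga^2\le Ch^{-5/2}.
\end{equation}
Therefore, by \eqref{elln} and Lemma \ref{lm-bes}, the $\ell_n$ contribute $O(h^{3/2}h^{-5/4})=o(1)$ to $Q_h$. Now set
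\[
B(y,k,\mu):=-\chi_1(y)\int_\mu^\infty F(\mu')G(k_\nu,|k_T|^2-\mu')\,d\mu',\qquad c(y,k):=k_\nu\chi_2(y).
\]
These functions are admissible in Proposition \ref{pr-rep}, and \eqref{red} gives
\[
Q_h(\chi_1,\chi_2)=h\int a\sum_n\eps_n\big(\pd_\mu B(\cdot,k,\mu_n)e_k,\psi_n\big)_\Ga(\psi_n,ce_k)_\Ga\,dk+o(1).
\]
Since $\tilde\mu_n-\mu_n=h^2\eps_n$, the main term is the first order Taylor approximation of $h^{-1}D_h$. By Lemma \ref{lm-bes} and \eqref{s3}, the integral remainder is $O(h^3h^{-5/2})$. Thus
\begin{equation}\label{QD}
Q_h(\chi_1,\chi_2)=h^{-1}D_h+o(1).
\end{equation}

\subsubsection{Elimination of the potential}

Define
\begin{align*}
Z_F(\sigma,\eta,\mu)&:=\int_\mu^\infty F(\mu'+\eta)G(\sigma,-\mu')\,d\mu',\\
L_F(\sigma,\eta,s)&:=Z_F(\sigma,\eta,0)-\frac2\pi\int_0^\infty Z_F(\sigma,\eta,\tau^2)\frac{\sin2\tau s}\tau\,d\tau.
\end{align*}
Then $\mathcal TB=-\chi_1(y)L_F(k_\nu,|k_T|^2,s)$, and
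\begin{equation}\label{shift}
\pd_\eta L_F=L_{F'}.
\end{equation}
Combining \eqref{rellich}, \eqref{QD} and Proposition \ref{pr-rep}, we find
\begin{equation}\label{key}
I_h(\chi,a,F)=\frac1h\re\int_\Om\varrho\,\zeta^2\chi(y)\int a(k)k_\nu L_F(k_\nu,|k_T|^2,t/h)\,dk\,dx+o(1).
\end{equation}

Let $X$ be a real Lipschitz vector field on $\overline\Om$ such that $X\cdot\nu=0$ on $\Ga$. The Fourier transforms of $\pd_ja$ and $k_ja$ are supported in $B(0,R_0)$. So \eqref{key} applies, with one and the same $G$, to each term of
\begin{equation}\label{comb}
\sum_{j=1}^d\big(I_h(X_j,\pd_ja,F)+2I_h(X_j,k_ja,F')\big).
\end{equation}
For $y\in\Ga$ we have $X(y)\cdot\nabla_kk_\nu=0$ and $X(y)\cdot\nabla_k|k_T|^2=2X(y)\cdot k$. In view of \eqref{shift}, the integrals in $k$ add up to
\[
\int X(y)\cdot\nabla_k\Big(a(k)k_\nu L_F(k_\nu,|k_T|^2,t/h)\Big)dk=0.
\]
Hence \eqref{comb} tends to $0$. By \eqref{E}, this means that
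\begin{equation}\label{weak}
\sum_{j=1}^d\iint E(x,k)\,(k\cdot\nabla X_j(x))\,\pd_{k_j}\big(a(k)F(|k|^2)\big)\,dx\,dk=0.
\end{equation}
The admissible functions $a$ are dense in the real Schwartz space. We may therefore replace $aF(|k|^2)$ in \eqref{weak} by any function of $C_0^\infty(\R^d)$. Changing $k$ into $-k$, we may then replace $E$ by $E_0$.

For Lipschitz $\chi$, put
\[
\Phi_\chi(k):=\int_\Om E_0(x,k)\,k\cdot\nabla\chi(x)\,dx.
\]
This function is odd, homogeneous of degree $1$ and integrable on $\Sp$. We have proved that, in the sense of distributions in $k$,
\begin{equation}\label{star}
\sum_{j=1}^d\pd_j\Phi_{X_j}=0\qquad\text{for every Lipschitz field $X$ tangent to }\Ga.
\end{equation}

\subsubsection{Linearity in the frequency}

If $\chi=0$ on $\Ga$, we may take for $X$ the product of $\chi$ with a constant vector. Then $\Phi_\chi$ is constant and odd, so
\begin{equation}\label{int}
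\Phi_\chi=0\qquad\text{whenever }\chi|_\Ga=0.
\end{equation}
Extend $\nu$ to a Lipschitz field on $\overline\Om$, and let $\chi$ be arbitrary. For $i\ne j$, the field whose only nonzero components are $X_i=\chi\nu_j$ and $X_j=-\chi\nu_i$ is tangent to $\Ga$. So \eqref{star} gives $\pd_i\Phi_{\chi\nu_j}=\pd_j\Phi_{\chi\nu_i}$. Using \eqref{int}, and then this relation twice, we get for all $i,j$
\[
\pd_i\pd_j\Phi_\chi=\sum_l\pd_i\pd_j\Phi_{\chi\nu_l\nu_l}=\Delta\Phi_{\chi\nu_i\nu_j}.
\]
By iteration, every derivative of $\Phi_\chi$ of order $2l+1$ has the form $\pd_j\Delta^l\Phi_{\chi'}$ with $\chi'$ Lipschitz.

Let $g(k):=e^{-|k|^2}$ and write $\Delta^lg=g_l(|k|)$. By homogeneity,
\[
\int\Phi_{\chi'}\,\pd_j\Delta^lg\,dk=\int_{\Sp}\Phi_{\chi'}(\omega)\omega_j\,d\omega\int_0^\infty r^dg_l'(r)\,dr.
\]
The last integral equals $-d\int_0^\infty r^{d-1}g_l\,dr$. It vanishes for $l\ge1$, because $\int\Delta^lg\,dk=0$. Thus $\Phi_\chi*g$ is an odd entire function whose derivatives of odd order at least $3$ vanish at the origin, so it is linear. Convolution with $g$ is injective on $\mathcal S'(\R^d)$ and multiplies linear functions by $\pi^{d/2}$. Hence $\Phi_\chi$ is almost everywhere equal to a linear function.

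\subsubsection{End of the proof}

Apply this to the real and imaginary parts of $\chi=e^{-ix\cdot\xi}$. Put
\[
\hat E_0(\xi,\omega):=\int_\Om E_0(x,\omega)e^{-ix\cdot\xi}dx,\qquad
Y(\xi):=\frac d{|\Sp|}\int_{\Sp}(\omega\cdot\xi)\hat E_0(\xi,\omega)\,\omega\,d\omega.
\]
The field $Y$ is continuous. There is a set $S_0\subset\Sp$ of full measure such that, for $\omega\in S_0$, the function $E_0(\cdot,\omega)$ is integrable and
\begin{equation}\label{lin}
(\omega\cdot\xi)\hat E_0(\xi,\omega)=\omega\cdot Y(\xi).
\end{equation}
This holds first for $\xi\in\mathbb Q^d$, and then for all $\xi$ by continuity.

In particular, $\omega\cdot Y(\xi)=0$ when $\omega\in S_0$ and $\xi\perp\omega$. Such pairs are dense among all orthogonal pairs, so $Y(\xi)$ is parallel to $\xi$ for $\xi\ne0$. Now \eqref{lin} reads $\hat E_0(\xi,\omega)=|\xi|^{-2}\xi\cdot Y(\xi)$ whenever $\omega\cdot\xi\ne0$. Therefore $E_0(\cdot,\omega)$ does not depend on $\omega\in S_0$. By \eqref{int}, the gradient of this function vanishes in $\Om$. Since $\Om$ is connected, it is constant.\qed

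\appendix

\section{Bounds on the traces and on the gaps}

We prove Lemma \ref{lm-spec}. From Section \ref{sec-pre} we use only \eqref{basic}--\eqref{dual} and Lemma \ref{lm-green}, which do not depend on it.

\subsection{Local density of the eigenfunctions}

We show that
\begin{equation}\label{dens}
\sum_{n\le N}\Big(\int_\Om|W||\phi_n|^2\Big)^{d/2}\le CN\|W\|^{d/2}_{L^{d/2}(\Om)},\qquad
\sum_{n\le N}\int_\Ga|b||\psi_n|^2\le CN\|b\|_{L^{d-1}(\Ga)},
\end{equation}
where $C$ depends only on $\Om$ and on the constant in \eqref{coer}. The choice $b=1$ gives the first bound in (i).

Let $h:=N^{-1/d}$ and $n\le N$, so that $\la_n\le Ch^{-2}$. For $j\in\mathbb Z^d$, put $\theta_j(x):=e^{-|x/h-j|}$ and $m_{n,j}:=\|\theta_j\phi_n\|^2$. Clearly $\sum_jm_{n,j}\le C$. The localization formula $\ma(\theta_j\phi_n,\theta_j\phi_n)=\la_nm_{n,j}+\|\phi_n\nabla\theta_j\|^2$ gives
\begin{equation}\label{ims}
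\|\theta_j\phi_n\|_V^2\le Ch^{-2}m_{n,j}.
\end{equation}
Let $U_\tau$ be the Neumann heat semigroup of $\Om$. The spectral theorem gives $\|u-U_\tau u\|^2\le\tau\|\nabla u\|^2$. If $\tau$ is a small fixed multiple of $h^2$, it follows from \eqref{ims} that $m_{n,j}\le4\|U_\tau(\theta_j\phi_n)\|^2$. The kernel of $U_\tau$ is bounded by $C\tau^{-d/2}$ for $\tau\le1$, see \cite[Theorem 2.4.4]{D1}. Computing a Hilbert-Schmidt norm, we get
\[
\sum_{n\le N}m_{n,j}\le4\|U_\tau\theta_j\|_{\rm HS}^2\le C\tau^{-d/2}\|\theta_j\|^2\le C.
\]

On the cube $\Pi_j$ of side $h$ centered at $hj$ we have $\theta_j\ge C^{-1}$. By the Sobolev embedding and \eqref{ims},
\[
\int_\Om|W||\phi_n|^2\le Ch^{-2}\sum_j\|W\|_{L^{d/2}(\Om\cap\Pi_j)}\,m_{n,j}.
\]
Raise this to the power $d/2$, apply H\"older's inequality with the weights $m_{n,j}$, and sum over $n$. This is the first bound in \eqref{dens}. Similarly,
\[
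\sum_{n\le N}\int_\Ga|b||\psi_n|^2\le Ch^{-2}\sum_j\|b\|_{L^{d-1}(\Ga\cap\Pi_j)}\le Ch^{-d}\|b\|_{L^{d-1}(\Ga)},
\]
because only $O(h^{1-d})$ cubes meet $\Ga$.

\subsection{The gaps}

The forms $\ma+\tau(\tilde\ma-\ma)$, $0\le\tau\le1$, satisfy \eqref{coer} uniformly. Their ordered eigenvalues $\la_n(\tau)$ are Lipschitz in $\tau$, by the min-max principle. These forms generate a selfadjoint holomorphic family of type (B) with compact resolvent. Its eigenvalues and orthonormal eigenfunctions can thus be arranged in analytic branches \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Ka}. Hence, outside a countable set of values of $\tau$, there is an orthonormal eigenbasis $(\phi_n^\tau)$ such that
\[
\la_n'(\tau)=\int_\Om\varrho|\phi_n^\tau|^2+\int_\Ga\beta|\phi_n^\tau|^2.
\]
Since $\eps_n=\int_0^1\la_n'(\tau)d\tau$, \eqref{dens} gives $\sum_{n\le N}|\eps_n|\le CN$. If $\beta=0$, it gives $\sum_{n\le N}|\eps_n|^{d/2}\le CN$, and (iii) follows by H\"older's inequality.

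We turn to the second bound in (ii). Let $n$ be large. By symmetry we may assume that $\eps_n>0$. Put $h:=\la_n^{-1/2}$ and $L:=h^2\eps_n$, so that $L\le1$ by \eqref{weyl}. We must show that $L\le Ch$. Let $\mathcal N:=\{l:\ 1<\mu_l<1+L/2\}$. For $l\in\mathcal N$ we have $l>n$, hence $\tilde\la_l\ge\tilde\la_n$ and $\eps_l\ge\eps_n/2$. The first bound in (ii) thus gives
\begin{equation}\label{count}
h^{-2}L\,\#\mathcal N\le Ch^{-d}.
\end{equation}

Fix $\chi\in C_0^\infty(\Om)$ with $\|\chi\|=1$, and let $k$ lie in the shell $1+L/8\le|k|^2\le1+3L/8$. For $l\notin\mathcal N$ we have $(\mu_l-|k|^2)^2/(1+\mu_l)\ge C^{-1}L^2$. By \eqref{quasi} and \eqref{dual},
\[
\sum_{l\notin\mathcal N}|(\chi e_k,\phi_l)|^2\le Ch^2L^{-2}.
\]
If the right-hand side exceeds $1/2$, we are done. Otherwise $\sum_{l\in\mathcal N}|(\chi e_k,\phi_l)|^2\ge1/2$. Integrating over the shell and using Plancherel's theorem, we get $L\le Ch^d\#\mathcal N$. With \eqref{count}, this yields $L^2\le Ch^2$.

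\subsection{The individual traces}

It remains to show that $h\|\psi_n\|_\Ga^2\to0$, where $h:=\la_n^{-1/2}$. Cover $\Ga$ by balls $B_j$ of radius $h^{1/2}$ centered on $\Ga$, whose doubles $2B_j$ have bounded overlap. Choose $\chi_j\in C_0^\infty(2B_j,[0,1])$ with $\chi_j=1$ on $B_j$ and $|\nabla\chi_j|\le Ch^{-1/2}$. Let $M_j$ be the norm $\|\phi_n\|_h$ computed on $\Om\cap2B_j$, so that $\sum_jM_j^2\le C$.

For $u:=\chi_j\phi_n$ and $\varphi\in V$, the eigenvalue equation gives
\[
h^2(\nabla u,\nabla\varphi)-(u,\varphi)=h^2\Big((\phi_n\nabla\chi_j,\nabla\varphi)-(\nabla\phi_n,\varphi\nabla\chi_j)-\int_\Om qu\bar\varphi-\int_\Ga\al u\bar\varphi\Big).
\]
By \eqref{basic}, this is $o(1)M_j\|\varphi\|_h$, uniformly in $j$. Near $B_j$, choose coordinates in which $\Om=\{x_d>\vartheta(x')\}$, with $|\nabla\vartheta|\le Ch^{1/2}$ on $2B_j$. The substitution $x_d\mapsto x_d-\vartheta(x')$ flattens the boundary and changes the left-hand side by $O(h^{1/2})M_j\|\varphi\|_h$. After even reflection, $u$ becomes a function $U\in H^1(\R^d)$ such that
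\[
\int|\hat U|^2d\xi\le CM_j^2,\qquad\int\frac{(|h\xi|^2-1)^2}{1+|h\xi|^2}|\hat U|^2d\xi\le o(1)M_j^2.
\]

Fix $\eta\in(0,1)$ and put $w_\eta(k):=1+\eta^{-2}(|k|^2-1)^2/(1+|k|^2)$. For $n$ large, $\int w_\eta(h\xi)|\hat U|^2d\xi\le CM_j^2$, with $C$ independent of $\eta$. The set $\{k_d:\ ||k|^2-1|\le r\}$ has measure at most $Cr^{1/2}$, uniformly in $k'$. A dyadic decomposition then gives $\int dk_d/w_\eta(k)\le C\eta^{1/2}$. By the Cauchy-Schwarz inequality in $\xi_d$,
\[
\|\psi_n\|^2_{L^2(\Ga\cap B_j)}\le C\|U(\cdot,0)\|^2_{L^2(\R^{d-1})}\le Ch^{-1}\eta^{1/2}M_j^2.
\]
Summing over $j$ gives $\limsup h\|\psi_n\|_\Ga^2\le C\eta^{1/2}$. Since $\eta$ is arbitrary, the proof of Lemma \ref{lm-spec} is complete.\qed

\begin{thebibliography}{99}

\bibitem{Bu} N. Burq, \emph{Quantum ergodicity of boundary values of eigenfunctions: a control theory approach}, arXiv:math/0301349.

\bibitem{CMS1} M. Choulli, A. Metidji and \'E. Soccorsi, \emph{Multidimensional Borg-Levinson uniqueness and stability results for the Robin Laplacian with unbounded potential}, arXiv:2210.15921.

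\bibitem{CMS2} M. Choulli, A. Metidji and \'E. Soccorsi, \emph{Determination of the Schr\"odinger-Robin operator by incomplete or asymptotic spectral boundary data}, arXiv:2507.06598.

\bibitem{CS} M. Choulli and P. Stefanov, \emph{Stability for the multi-dimensional Borg-Levinson theorem with partial spectral data}, Comm. Partial Differential Equations 38 (2013), 455--476.

\bibitem{CT} M. Choulli and H. Takase, \emph{Quantitative Borg-Levinson theorem for the magnetic Schr\"odinger operator with unbounded electrical potential}, arXiv:2601.15847.

\bibitem{D1} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem{D2} E. B. Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem{Fe} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. 93 (1959), 418--491.

\bibitem{FL} R. L. Frank and S. Larson, \emph{Spectral asymptotics for Robin Laplacians on Lipschitz sets}, arXiv:2410.22238.

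\bibitem{GL} P. G\'erard and \'E. Leichtnam, \emph{Ergodic properties of eigenfunctions for the Dirichlet problem}, Duke Math. J. 71 (1993), 559--607.

\bibitem{Is} H. Isozaki, \emph{Some remarks on the multi-dimensional Borg-Levinson theorem}, J. Math. Kyoto Univ. 31 (1991), 743--753.

\bibitem{KK} A. Katchalov and Y. Kurylev, \emph{Multidimensional inverse problem with incomplete boundary spectral data}, Comm. Partial Differential Equations 23 (1998).

\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{KKS} O. Kavian, Y. Kian and \'E. Soccorsi, \emph{Uniqueness and stability results for an inverse spectral problem in a periodic waveguide}, J. Math. Pures Appl. 104 (2015), 1160--1189.

\bibitem{KS} Y. Kian and \'E. Soccorsi, \emph{Stable determination of unbounded potential by asymptotic boundary spectral data}, arXiv:2203.09757.

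\bibitem{MM} A. Metidji and Y. Mokhtari, \emph{Simultaneous determination of an unbounded potential and a Robin coefficient from incomplete boundary spectral data}, arXiv:2612.01087.

\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, \emph{An $n$-dimensional Borg-Levinson theorem}, Comm. Math. Phys. 115 (1988), 595--605.

\bibitem{Na} F. Natterer, \emph{The mathematics of computerized tomography}, Teubner and Wiley, 1986.

\bibitem{No} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl. 22 (1988), 263--272.

\bibitem{Po} V. Pohjola, \emph{Multidimensional Borg-Levinson theorems for unbounded potentials}, Asymptot. Anal. 110 (2018), 203--226.

\bibitem{RWY} Z. Rudnick, I. Wigman and N. Yesha, \emph{Differences between Robin and Neumann eigenvalues}, arXiv:2008.07400.

\end{thebibliography}

\end{document}
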